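\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mtheorem}[theorem]{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\V}{{\mathbf V}}
\newcommand{\M}{{\mathfrak M}}
\newcommand{\B}{{\mathfrak B}}
\newcommand{\Nn}{{\mathcal N}}

\begin{document}

\title{$\kappa$-free $E$-rings and non-Whitehead groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A unital ring is an $E$-ring if all endomorphisms of its additive group are multiplications. G\"obel, Shelah and Str\"ungmann found $\aleph_1$-free $E$-rings in ZFC of each regular uncountable cardinality up to $2^{\aleph_0}$. We show that they exist in every uncountable cardinality, and that $\aleph_k$-free $E$-rings exist in every cardinality $\geq\beth_{k-1}(\aleph_1)$. For arbitrary uncountable $\kappa$ we prove that there is a $\kappa$-free $E$-ring other than $\Z$ if and only if some $\kappa$-free group is not a Whitehead group. By results of Shelah, such rings therefore exist in ZFC for all $\kappa<\aleph_{\omega_1\cdot\omega}$, and relative to large cardinals this range cannot be extended.
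\end{abstract}

\maketitle

\section{Introduction}

A ring $R$ with $1\neq0$ is called an $E$-ring when the only endomorphisms of its additive group are the multiplications by elements of $R$. More generally, an algebra over a commutative ring $F$ is an $E(F)$-algebra when this holds for its $F$-linear endomorphisms. $E$-rings go back to Schultz \cite{S}. Apart from $\Z$ none of them is additively free, so one asks how close to free they can be. A module is \emph{$\kappa$-free} if its submodules of cardinality $<\kappa$ are free, and \emph{almost-free} if this holds with $\kappa$ its own cardinality.

Dugas, Mader and Vinsonhaler \cite{DMV} obtained large $\aleph_1$-free $E$-rings from the Black Box, a method which yields cardinalities with $\lambda^{\aleph_0}=\lambda$. G\"obel and Str\"ungmann \cite{GSt} obtained almost-free ones from diamond principles. G\"obel, Shelah and Str\"ungmann \cite{GSS} then proved in ZFC that there are $\aleph_1$-free $E(F)$-algebras of every regular cardinality $\aleph_1\leq\lambda\leq2^{\aleph_0}$, where $F$ is a countable principal ideal domain with infinitely many primes. The absolute $E$-rings of \cite{GHS1} exist in all infinite cardinalities below the first $\omega$-Erd\H{o}s cardinal, but they are not $\aleph_1$-free.

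Higher degrees of freeness became accessible in ZFC through Shelah's $k$-dimensional Black Box. It gives $\aleph_k$-free groups with trivial dual \cite{Sh2,GS3} and with prescribed endomorphism ring \cite{GHS2}. Further $\aleph_k$-free structures are built in \cite{H}. To our knowledge they include $E$-rings, and we claim no novelty for the mere existence of $\aleph_k$-free $E$-rings. From $\aleph_\omega$ on, less is known. Shelah \cite{Sh3} found $\aleph_{\omega_1\cdot n}$-free groups with trivial dual, while the recent realization theorems for endomorphism rings in \cite{AGS} need weak diamond or an assumption on cardinal arithmetic.

We prove two statements in ZFC, for the same rings $F$ as in \cite{GSS} (Main Theorem \ref{main}). First, there is an $\aleph_k$-free $E(F)$-algebra of every cardinality $\lambda\geq\beth_{k-1}(\aleph_1)$, where $\beth_0(\aleph_1)=\aleph_1$ and $\beth_{k}(\aleph_1)=2^{\beth_{k-1}(\aleph_1)}$. The case $k=1$ removes both restrictions on $\lambda$ in \cite{GSS}. Second, if a $\kappa$-free module $N$ has $\Ext(N,F)\neq0$, then there is a $\kappa$-free $E(F)$-algebra of every cardinality $\lambda>2^{|N|}$. The existence of such an $N$ is also necessary. It follows that ZFC provides nontrivial $\kappa$-free $E$-rings for $\kappa<\aleph_{\omega_1\cdot\omega}$ and, granted large cardinals, for no other $\kappa$. We do not determine the least cardinality of such a ring for general $\kappa$; see Remark \ref{open}.

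The proof attaches countably many kinds of modules, called markers, to a polynomial ring. Sections 2 and 3 provide the markers, Section 4 builds the ring, and Section 5 computes its endomorphisms. Several ingredients are borrowed. Building blocks with a distinguished element, told apart by localization, come from \cite{GS1}; see also \cite{E}. Countably many distinguished ideals of a polynomial ring were used in \cite{GHS1}. Our choice of ideals combines the ladder argument of \cite{Sh1} with a rank argument on trees in the spirit of \cite{GS2}. Forcing appears in Section 3 only as a means of proving a ZFC statement.

Throughout, $F$ is a countable principal ideal domain with infinitely many primes, $Q$ is its quotient field, and $\kappa$ is an uncountable cardinal. Modules and linear maps are over $F$. The algebras we construct are commutative with $1$. We write $QM=Q\otimes M$ and $M^*=\Hom(M,F)$, and call $M$ \emph{torsionless} if $M^*$ separates its points. The union of a continuous chain that starts at $0$ and has $\kappa$-free factors is $\kappa$-free, as one sees by intersecting the chain with a small submodule. We use this without comment. For background see \cite{EM,J}.

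\section{Markers and trees}

\begin{definition}\label{marker}
A \emph{$\kappa$-marker} is a pair $(A,e)$, where $A$ is a torsion-free module, $0\neq e\in A$, and $A/Fe$ is $\kappa$-free and torsionless. A sequence of markers $(A_j,e_j)$ $(j<\omega)$ is \emph{independent} if for each $j$ there is a torsion-free commutative algebra $\Lambda_j\neq0$ such that
\begin{enumerate}
\item[(a)] for every $i\neq j$, some linear map $A_i\to\Lambda_j$ sends $e_i$ to $1$;
\item[(b)] every linear map $A_j\to\Lambda_j$ sends $e_j$ to $0$.
\end{enumerate}
\end{definition}

In this section we treat $\kappa=\aleph_k$ with $1\leq k<\omega$, by stacking the trees of \cite{Sh2} on the tree of \cite{GS1}. Choose $Y_0\subseteq{}^\omega2$ of cardinality $\aleph_1$. For $0<m<k$ let $Y_m$ be the set of all $\omega$-sequences of functions $Y_0\times\dots\times Y_{m-1}\to Q$. Then $Y=Y_0\times\dots\times Y_{k-1}$ has cardinality $\beth_{k-1}(\aleph_1)$.

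For $\eta\in Y$, $m<k$ and $n<\omega$, let $\eta[m,n]$ be the tuple obtained from $\eta$ by replacing $\eta_m$ with $\eta_m\restr n$. These tuples are the \emph{nodes} of $\eta$. A node determines $m$ and $n$, and distinct members of $Y$ share only finitely many nodes. The next lemma is due to Shelah \cite{Sh2}; see also \cite{DHS}.

\begin{lemma}\label{order}
Every $\Omega\subseteq Y$ with $|\Omega|<\aleph_k$ can be well-ordered so that each $\eta\in\Omega$ has an $m<k$ for which almost all $\eta[m,n]$ are nodes of no earlier element.
\end{lemma}

\begin{proof}
We show by induction on $r<k$ that, if $|\Omega|\leq\aleph_r$, then $m$ can be found in any prescribed set $u(\eta)$ of $r+1$ coordinates. For $r=0$ any ordering of type $\leq\omega$ works.

Let $r>0$. Write the set of all entries of members of $\Omega$ as the union of a continuous chain $Z_\alpha$ $(\alpha<\omega_r)$ with $Z_0=\emptyset$ and $|Z_\alpha|\leq\aleph_{r-1}$. Let $\Omega_\alpha$ consist of the $\eta\in\Omega$ with all entries in $Z_\alpha$. Each $\eta\in\Omega_{\alpha+1}\setminus\Omega_\alpha$ has an entry $\eta_l\notin Z_\alpha$, and for $m\neq l$ no $\eta[m,n]$ is a node of a member of $\Omega_\alpha$. Order each $\Omega_{\alpha+1}\setminus\Omega_\alpha$ by the induction hypothesis, using $r$ coordinates from $u(\eta)\setminus\{l\}$, and concatenate these orderings.
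\end{proof}

Fix a prime $p$ of $F$. Let $\widehat F_p$ be the $p$-adic completion of $F$, and put $q_n=p^{n(n+1)/2}$. For $\eta\in Y$ let
\[ d_\eta=\sum_{n<\omega}q_n\sum_{0<m<k}\eta_m(n)(\eta_0,\dots,\eta_{m-1}) \]
if this series converges in $\widehat F_p[1/p]=Q+\widehat F_p$, and let $d_\eta=0$ otherwise. Every element of $\widehat F_p$ has the form $\sum q_nc_n$ with $c_n\in F$. So we can choose $c_{\eta,n}\in F$ with
\begin{equation}\label{colour}
d_\eta+\sum_{n<\omega}q_n\bigl(c_{\eta,n}-\eta_0(n)\bigr)\in Q.
\end{equation}
Let $A(p)$ have generators $e$, $z_w$ ($w$ a node) and $y_{\eta,n}$ $(\eta\in Y,\ n<\omega)$, subject to
\begin{equation}\label{branch}
y_{\eta,n}=p^{n+1}y_{\eta,n+1}+\sum_{m<k}z_{\eta[m,n]}+c_{\eta,n}e.
\end{equation}
The elements $e,z_w$ form a basis of a submodule whose quotient is a direct sum of copies of $F[1/p]$. Hence $A(p)$ and $A(p)/Fe$ are torsion-free, and the elements $e,z_w,y_{\eta,0}$ form a basis of $A(p)[1/p]$ over $F[1/p]$.

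\begin{theorem}\label{treemarkers}
If $p_j$ $(j<\omega)$ are pairwise non-associate primes, then the pairs $(A(p_j),e)$ form an independent sequence of $\aleph_k$-markers of cardinality $\beth_{k-1}(\aleph_1)$.
\end{theorem}

\begin{proof}
Put $N=A(p)/Fe$. A submodule of $N$ of cardinality $<\aleph_k$ lies in the span of the $y_{\eta,n}$ and $z_{\eta[m,n]}$ with $\eta\in\Omega$, for some $\Omega$ as in Lemma \ref{order}. Adjoin the generators belonging to one $\eta$ at a time, in the order of that lemma. Suppose that the nodes $\eta[m,n]$ $(n\geq n_0)$ are new. By \eqref{branch}, the resulting factor is generated by the $y_{\eta,n}$ $(n\geq n_0)$ and the $z_w$ for the remaining new nodes $w$ of $\eta$. These generators are independent in the factor: $y_{\eta,n_0}$ involves the new basis element $y_{\eta,0}$, and each further $y_{\eta,n+1}$ is the first to involve $z_{\eta[m,n]}$. Thus all factors are free, and $N$ is $\aleph_k$-free.

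For a node $w=\eta[m,n]$ define $\psi_w\in N^*$ by $z_w\mapsto1$, by $y_{\zeta,i}\mapsto q_n/q_i$ if $w$ is a node of $\zeta$ and $i\leq n$, and by $0$ on the other generators. A nonzero element of $N$ has a multiple which is a nontrivial combination of elements $z_w$ and $y_{\eta,0}$. If some $y_{\eta,0}$ occurs, then $\psi_{\eta[0,n]}$ detects the element for large $n$. Otherwise some $\psi_w$ with $z_w$ occurring does. So $N$ is torsionless.

Let $\Lambda_j$ be the localization $F_{(p_j)}$. For $i\neq j$ the coefficient of $e$ is a linear map $A(p_i)\to F[1/p_i]\subseteq\Lambda_j$, which gives (a).

For (b), write $p=p_j$ and suppose that $h:A(p)\to F_{(p)}$ is linear with $s=h(e)\neq0$. Choose $\eta_{k-1},\dots,\eta_1$ in this order, defining $\eta_m(n)$ by recursion on $n$ as the function
\[ (\zeta_0,\dots,\zeta_{m-1})\mapsto s^{-1}h\bigl(z_{(\zeta_0,\dots,\zeta_{m-1},\eta_m\restr n,\eta_{m+1},\dots,\eta_{k-1})}\bigr). \]
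For every $\eta_0\in Y_0$, the tuple $\eta=(\eta_0,\dots,\eta_{k-1})$ then satisfies
\[ sd_\eta=\sum_nq_n\sum_{0<m<k}h(z_{\eta[m,n]}). \]
By \eqref{branch}, $h(y_{\eta,0})=\sum_nq_n\bigl(\sum_{m<k}h(z_{\eta[m,n]})+sc_{\eta,n}\bigr)$ in $\widehat F_p$. Together with \eqref{colour} this gives
\[ \sum_nq_n\bigl(h(z_{\eta[0,n]})+s\eta_0(n)\bigr)\in Q. \]
Uncountably many $\eta_0$ yield the same value. Among them there are pairs whose first difference occurs at an arbitrarily large $n$. Subtracting the two series of such a pair gives $q_ns\in q_{n+1}\widehat F_p$. So $p^{n+1}$ divides $s$ for arbitrarily large $n$, a contradiction.
\end{proof}

\section{Null sequences, measures and ladders}

We now derive markers from an arbitrary $\kappa$-free module $N$ with $\Ext(N,F)\neq0$. Assume that there is one, and choose it of least cardinality $\mu$. Then $\mu$ is uncountable. Put
\[ \rho=\mu^+\quad\text{and}\quad\theta=(2^\mu)^+. \]
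Note that $\theta^{\aleph_0}=\theta$. Call a generic extension of the universe $\V$ \emph{mild} if it has no new $\mu$-sequences of elements of $\V$ and $\theta$ remains regular in it.

\begin{lemma}\label{G}
There are a $\kappa$-free module $G$ of cardinality $\mu$ and an element $g_0\in G$ with the following properties: $G^*=0$, and every submodule $U\ni g_0$ of cardinality $<\mu$ has a functional $\psi\in U^*$ with $\psi(g_0)=1$.
\end{lemma}

\begin{proof}
Take a non-split extension $0\to Fe\to P\to N\to0$ with $Fe\cong F$. The values $\psi(e)$ $(\psi\in P^*)$ form a proper ideal $dF$. Start with a free module $G^{(0)}=Fg_0$. Obtain $G^{(n+1)}$ from $G^{(n)}$ by taking a copy of $P$ for each $x\in G^{(n)}$ and forming the pushout that identifies its element $e$ with $x$. Let $G=\bigcup_nG^{(n)}$. The factors of this chain are direct sums of copies of $N$, so $G$ and $G/Fg_0$ are $\kappa$-free of cardinality $\mu$.

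Every $\psi\in G^*$ has its image in $dF$. If $d\neq0$, the same applies to $\psi/d$, $\psi/d^2$ and so on. Hence $G^*=0$. Finally, $\Ext(U/Fg_0,F)=0$ by the minimality of $\mu$, so $Fg_0$ is a summand of $U$.
\end{proof}

Choose nonzero $r_n\in F$ with $r_0=1$ and $r_n\mid r_{n+1}$, such that every nonzero element of $F$ divides some $r_n$. Let $G_0$ be the span of a maximal independent subset of $G$ containing $g_0$, and put $G_n=\{g\in G:r_ng\in G_0\}$. The $G_n$ form a chain of free modules with union $G$. Call a sequence of functionals $\varphi_n\in G_n^*$ \emph{summable} if there are $\psi_n\in G_n^*$ with $\psi_n-\psi_{n+1}\restr G_n=\varphi_n$ for all $n$.

\begin{lemma}\label{sum}
If $s_n\in F$ is nonzero for infinitely many $n$, then there are $f_n\in G_n^*$ such that $(s_nf_n)$ is not summable.
\end{lemma}

\begin{proof}
Suppose not. We identify functionals on $G_n$ with their unique extensions $G\to Q$. Let $a:G\to Q$ extend the $g_0$-coordinate of $G_0$, so that $r_na\in G_n^*$. Choose $n_0<n_1<\cdots$ with $s_{n_l}\neq0$, and put $d_l=\prod_{i\leq l}r_{n_i}s_{n_i}$.

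The completion $\widehat F=\varprojlim F/r_nF$ acts on $Q/F$. Given $\pi\in\widehat F$, write $d_0\pi=\sum_lt_ld_l$ with $t_l\in F$. Let $\varphi_{n_l}=t_ld_la$, and let $\varphi_n=0$ for all other $n$. This sequence has the form $(s_nf_n)$, so it is summable, with witnesses $\psi_n$. For $g\in G_n$, both $\psi_n(g)$ and the $\varphi_i(g)$ $(i\geq n)$ lie in $F$. Since $\psi_0=\psi_n+\sum_{i<n}\varphi_i$, we obtain
\[ \psi_0(g)+F=d_0\pi\cdot(a(g)+F)\qquad(g\in G). \]
As $G^*=0$, at most one linear map $\psi_0:G\to Q$ satisfies this condition. So $\pi\mapsto\psi_0(g_0)$ is a well-defined linear map $\widehat F\to F$, and it sends $1$ to $d_0$. Linear maps are continuous for the topology given by the $r_n$, so this map is multiplication by $d_0$. Then $d_0\widehat F\subseteq F$, which is impossible because $\widehat F$ is uncountable and torsion-free.
\end{proof}

The next lemma lets us prescribe sequences on which all functionals must eventually vanish. If $\Nn$ is a set of $\omega$-sequences in a module $B$, call $h\in B^*$ \emph{admissible} for $\Nn$ if, for each $(b_n)\in\Nn$, we have $h(b_n)=0$ for almost all $n$.

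\begin{lemma}\label{null}
Let $|B|\leq\theta$ and let $\Nn$ be a set of $\omega$-sequences in $B$. There is a module $A\supseteq B$ of cardinality $\leq\theta$ such that $A/B$ is $\kappa$-free and torsionless, and such that the following holds in $\V$ and in every mild extension: a functional on $B$ extends to $A$ if and only if it is admissible for $\Nn$.
\end{lemma}

\begin{proof}
Let $\Gamma_n$ be the set of triples $(\alpha,\beta,f)$ with $\alpha<\beta<\theta$ and $f\in G_n^*$. For $b\in\Nn$, $n<\omega$, $\tau\in\prod_{i<n}\Gamma_i$ and $\alpha<\theta$, take a copy $z_{b,\tau,\alpha}(G_n)$ of $G_n$. Let $Z$ be the direct sum of all these copies. For $b\in\Nn$ and $\eta\in\prod_n\Gamma_n$, with $\eta(n)=(\alpha_n,\beta_n,f_n)$, define $\varphi_{b,\eta,n}:G_n\to B\oplus Z$ by
\[ \varphi_{b,\eta,n}(g)=z_{b,\eta\restr n,\alpha_n}(g)-z_{b,\eta\restr n,\beta_n}(g)+f_n(g)b_n. \]
Obtain $A$ from $B\oplus Z$ by adjoining further copies $y_{b,\eta,n}(G_n)$, with the relations
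\begin{equation}\label{telescope}
y_{b,\eta,n}(g)-y_{b,\eta,n+1}(g)=\varphi_{b,\eta,n}(g)\qquad(g\in G_n).
\end{equation}
For fixed $(b,\eta)$, the left-hand sides define an injective endomorphism of $\bigoplus_nG_n$ with cokernel $G$. So $B\oplus Z$ embeds in $A$, and the quotient is a direct sum of copies of $G$. Hence $A/B$ is $\kappa$-free. Also $|A|\leq\theta^{\aleph_0}=\theta$.

Let $h$ be a functional on $B\oplus Z$ such that, for each $(b,\eta)$, almost all $h\varphi_{b,\eta,n}$ vanish. Then $h$ extends to $A$ by
\begin{equation}\label{extend}
h(y_{b,\eta,n}(g))=\sum_{i\geq n}h\varphi_{b,\eta,i}(g).
\end{equation}
Taking $h(Z)=0$, we see that admissible functionals extend.

Formula \eqref{extend} also applies when $h$ vanishes on $B$ and on all but one of the summands of $Z$. These functionals separate the points of $A/B$. Indeed, a nonzero element has a nonzero multiple of the form $z+\sum_{(b,\eta)\in J}y_{b,\eta,0}(g_{b,\eta})$, with $z\in Z$, $J$ finite and $0\neq g_{b,\eta}\in G_0$. The case $J=\emptyset$ is clear. If $(b,\eta)\in J$ and $n$ is large, then the summand $z_{b,\eta\restr n,\alpha_n}(G_n)$ is involved neither in $z$ nor in the relations of the other members of $J$. A functional on this summand that is nonzero at the copy of $g_{b,\eta}$ detects the element.

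Finally, work in $\V$ or in a mild extension. Suppose that $h\in A^*$, $b\in\Nn$, and $s_n=h(b_n)$ is nonzero infinitely often. The sequence $(s_n)$ lies in $\V$, so Lemma \ref{sum} provides functionals $f_n$ for it. The set $G_n^*$ is the same as in $\V$ and has cardinality $<\theta$. So we can recursively choose $\eta(n)=(\alpha_n,\beta_n,f_n)$ with $hz_{b,\eta\restr n,\alpha_n}=hz_{b,\eta\restr n,\beta_n}$. Then $\eta\in\V$ and $h\varphi_{b,\eta,n}=s_nf_n$. By \eqref{telescope}, the sequence $(hy_{b,\eta,n})_n$, which lies in $\V$, shows that $(s_nf_n)$ is summable. This is a contradiction.
\end{proof}

Fix an elementary submodel $\M$ of a sufficiently large $H(\chi)$ which has cardinality $2^\mu$, is closed under $\mu$-sequences, and contains $F$, $G$, $g_0$ and $\rho$. Then $\rho\cup F\cup G\subseteq\M$. The field $\B$ of subsets of $\rho$ that belong to $\M$ is closed under countable unions. Let $S$ be the module of functions $\rho\to F$ with finite range and with fibres in $\B$. We write $1_X$ for the characteristic function of $X$. By N\"obeling's theorem \cite{N}, the bounded integer-valued functions on any set form a free group. Passing to a subgroup and tensoring with $F$, we see that $S$ is free, and hence so is $S/F1_\rho\cong\{f\in S:f(0)=0\}$.

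A sequence of sets is \emph{point-finite} if no point belongs to infinitely many of its terms. The following lemma uses a least-function argument of the kind familiar from \cite{K}.

\begin{lemma}\label{measure}
In a mild extension, let $h\in S^*$. Suppose that, for every point-finite sequence $(X_n)$ in $\B$, we have $h(1_{X_n})=0$ for almost all $n$. Then $h(1_{[0,\xi]})=h(1_\rho)$ for some $\xi<\rho$.
\end{lemma}

\begin{proof}
Let $I$ be the ideal of all $X\in\B$ such that $h(1_Z)=0$ for every $Z\subseteq X$ in $\B$. There is no infinite disjoint family of sets in $\B\setminus I$, so $\B/I$ is finite. If $X_n\in I$ are increasing and $Z\subseteq\bigcup X_n$ is in $\B$, then $(Z\setminus X_n)$ is point-finite, so $h(1_Z)=h(1_{Z\setminus X_n})=0$ for large $n$. Thus $I$ is closed under countable unions. The atoms of $\B/I$ therefore give finitely many countably complete ultrafilters on $\B$, and $I$ consists of the sets that belong to none of them. It suffices to show that each of these ultrafilters contains a bounded set, for then $\rho\setminus[0,\xi]\in I$ for large $\xi$.

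Suppose that one of them, $\mathcal U$, contains no bounded set. Below, ``a.e.'' refers to $\mathcal U$. By countable completeness, the functions $\rho\to\rho$ in $\M$ are well-ordered modulo $\mathcal U$. The identity exceeds every constant a.e. Let $\varphi$ be least with this property. Then every function in $\M$ below $\varphi$ is a.e.\ bounded by a constant. In particular $\varphi(\alpha)$ is a limit ordinal a.e. For such $\alpha$ choose a club $C_\alpha\subseteq\varphi(\alpha)$ of order type $\cf\varphi(\alpha)\leq\mu$, the sequence of these choices being in $\M$.

Given $\beta_0<\rho$, the function $\alpha\mapsto\min(C_\alpha\setminus(\beta_0+1))$ lies below $\varphi$, so it is a.e.\ at most some $\beta_1<\rho$. Iterate this and put $\beta=\sup_n\beta_n$. For a.e.\ $\alpha$, the set $C_\alpha$ meets every interval $(\beta_n,\beta_{n+1}]$ and $\beta<\varphi(\alpha)$, so $\beta\in C_\alpha$. Hence unboundedly many $\beta<\rho$ belong to $C_\alpha$ for a.e.\ $\alpha$.

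Let $D$ be a set of $\mu$ such ordinals. By mildness $D\in\V$, so $D\in\M$, and $\M$ contains a bijection $b:D\to G$. Let $U_\alpha$ be the submodule generated by $g_0$ and $b[C_\alpha\cap D]$. For a.e.\ $\alpha$ we have $\sup D<\varphi(\alpha)$. Then $C_\alpha\cap D$ lies in a proper initial segment of $C_\alpha$, and so $|U_\alpha|<\mu$. By Lemma \ref{G}, $\M$ contains a choice of functionals $\psi_\alpha\in U_\alpha^*$ with $\psi_\alpha(g_0)=1$ for these $\alpha$.

Each $g\in G$ lies in $U_\alpha$ a.e., and $\psi_\alpha(g)$ is a.e.\ constant because $F$ is countable. These constants define a nonzero functional on $G$. By mildness it lies in $\V$, contradicting $G^*=0$.
\end{proof}

Choose disjoint stationary sets $E_j\subseteq\{\delta<\theta:\cf\delta=\rho\}$ $(j<\omega)$. For each $\delta$ in their union fix a strictly increasing cofinal map $\ell_\delta:\rho\to\delta$, the \emph{ladder} of $\delta$. The ranges of two distinct ladders have at most $\mu$ common points. A function $t$ from a set of such $\delta$ to $\rho$ is \emph{separating} if the tails $\{\ell_\delta(\xi):t(\delta)\leq\xi<\rho\}$ are pairwise disjoint.

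\begin{lemma}\label{force}
For each $j$ there is a forcing all of whose generic extensions are mild, keep $E_j$ stationary, and contain a separating function on $E=\bigcup_{i\neq j}E_i$.
\end{lemma}

\begin{proof}
First collapse $2^\mu$ to $\rho$ with conditions of cardinality $\leq\mu$. This forcing adds no $\mu$-sequences and has cardinality $2^\mu$. In the extension $\theta=\rho^+$, $\rho^\mu=\rho$, and $E_j$ is stationary. We work there.

The conditions of the second forcing are the pairs $(\alpha,t)$, where $\alpha<\theta$ and $t$ is a separating function on $E\cap(\alpha+1)$. We call $\alpha$ the height. A pair $(\alpha',t')$ extends $(\alpha,t)$ if $\alpha'\geq\alpha$, $t'\supseteq t$, and all new tails lie above $\alpha$. Every condition extends to any greater height $\alpha'$. To see this, list $E\cap(\alpha,\alpha']$ in order type $\leq\rho$, and give each member a tail above $\alpha$ that misses the at most $\mu$ ladders listed before it. So the generic filter yields a separating function on $E$.

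A decreasing sequence of conditions whose heights have supremum in $\theta\setminus E$ has a lower bound, obtained by taking the union. Since the members of $E$ have cofinality $\rho$, decreasing sequences of length $\leq\mu$ have lower bounds. Hence no $\mu$-sequences are added.

Let a condition and a name be given. As $\rho^\mu=\rho$ and $E_j$ is stationary, they belong to an elementary submodel $\mathfrak N$ of a large $H(\chi)$ which contains the forcing, has cardinality $\rho$, is closed under $\mu$-sequences, and satisfies $\mathfrak N\cap\theta=\delta\in E_j$. Below the given condition, build a decreasing $\rho$-sequence of conditions in $\mathfrak N$ meeting all dense sets in $\mathfrak N$. Its proper initial segments belong to $\mathfrak N$, so the construction continues at limits. The heights have supremum $\delta\notin E$, so there is a lower bound. If the name is for a function $\rho\to\theta$, this lower bound forces the range into $\delta$. If the name is for a club in $\theta$, it forces $\delta$ into the club. Thus $\theta$ stays regular and $E_j$ stays stationary.
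\end{proof}

\begin{theorem}\label{laddermarkers}
There is an independent sequence of $\kappa$-markers of cardinality at most $(2^\mu)^+$.
\end{theorem}

\begin{proof}
Let $B_j$ be the direct sum of copies $S_\delta$ of $S$ $(\delta\in E_j)$, with all copies of $1_\rho$ identified to one element $e_j$. Then $B_j/Fe_j$ is free. Let $b_{\delta,\xi}\in S_\delta$ be the copy of $1_{[0,\xi]}$. Let $\Nn_j$ consist of the following sequences:
\begin{enumerate}
\item[(i)] the copies of $(1_{X_n})_n$ in a single $S_\delta$, where $(X_n)$ is point-finite in $\B$;
\item[(ii)] the sequences $(b_{\delta_n,\xi})_n$, where $\xi<\rho$, the $\delta_n\in E_j$ are distinct, and all $\ell_{\delta_n}(\xi)$ are equal.
\end{enumerate}
Let $A_j\supseteq B_j$ be given by Lemma \ref{null}. Then $A_j/Fe_j$ is $\kappa$-free.

Consider the functional on $B_j$ which is a difference of two point evaluations on one $S_\delta$ and is zero on the other copies. It is admissible, so it extends to $A_j$. Such functionals vanish at $e_j$ and separate the points of $B_j/Fe_j$. Since $A_j/B_j$ is torsionless, so is $A_j/Fe_j$. Hence $(A_j,e_j)$ is a $\kappa$-marker.

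Fix $j$ and pass to an extension given by Lemma \ref{force}, with separating function $t$. For $i\neq j$ define a functional on $B_i$ by evaluating $S_\delta$ at the point $t(\delta)$. It sends $e_i$ to $1$ and eventually vanishes on each sequence (i). It is nonzero at $b_{\delta,\xi}$ only if $t(\delta)\leq\xi$, hence at no more than one term of a sequence (ii). So it extends to $A_i$.

In the same extension, suppose that $h\in A_j^*$ and $h(e_j)\neq0$. Then $h\restr B_j$ is admissible. By (i) and Lemma \ref{measure}, each $\delta\in E_j$ has some $\xi_\delta<\rho$ with $h(b_{\delta,\xi_\delta})\neq0$. By Fodor's lemma, infinitely many $\delta$ have the same $\xi_\delta$ and the same $\ell_\delta(\xi_\delta)$. They give a sequence of type (ii), which lies in $\V$ by mildness and on which $h$ never vanishes. This is a contradiction.

Back in $\V$, let $\Lambda_j$ be the Boolean power of $F$ for this forcing. Its elements are the names for elements of $F$, two names being identified when they are forced to be equal. It is a nonzero torsion-free commutative algebra. For a module $A\in\V$, linear maps $A\to\Lambda_j$ correspond to names for functionals on $A$. So the last two paragraphs prove (a) and (b) of Definition \ref{marker}.
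\end{proof}

\section{The Construction}

From now on $\lambda$ is an uncountable cardinal, and $(A_j,e_j)$ $(j<\omega)$ is an independent sequence of $\kappa$-markers of cardinality $\leq\lambda$, with algebras $\Lambda_j$ as in Definition \ref{marker}.

\begin{definition}
Let $R$ be a torsion-free algebra, $x\in R$, and $(A,e)$ a marker. Extend $e$ to a basis $\{e\}\cup Y$ of $QA$, and regard $Y$ as a set of new variables over $QR$. Let $\iota:QA\to(QR)[Y]$ be the $Q$-linear map with $\iota(e)=x$ and $\iota(y)=y$ for $y\in Y$. The subalgebra $R[A,x]$ generated by $R$ and $\iota(A)$ is said to arise by \emph{attaching $A$ at $x$}.

A \emph{tower} is a continuous well-ordered chain of algebras which starts at $F$, and in which each step adjoins a variable or attaches one of the $A_i$.
\end{definition}

Adjoining a variable $v$ is the same as attaching the free marker $Fe\oplus Fv$. If $R$ is the union of a tower, then $QR$ is the polynomial ring over $Q$ in all the variables introduced along it. In particular $R$ is a domain.

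\begin{lemma}\label{free}
The union of a tower is a $\kappa$-free module.
\end{lemma}

\begin{proof}
By induction along the tower, it suffices to show that $R[A,x]/R$ is $\kappa$-free whenever $R$ is. A subset of $R[A,x]$ of cardinality $<\kappa$ lies in the subalgebra $R'$ generated by $R$ and $\iota(A')$, for some submodule $A'\ni e$ of cardinality $<\kappa$. Since $A'/Fe$ is free, $e$ belongs to a basis of $A'$. The images of the other basis elements are algebraically independent over $QR$. So $R'$ is a polynomial ring over $R$, and $R'/R$ is a direct sum of copies of $R$.
\end{proof}

\begin{lemma}\label{points}
Let $R$ be the union of a tower in which $A_j$ is never attached. Then every linear map $A_j\to R$ sends $e_j$ to $0$.
\end{lemma}

\begin{proof}
By Definition \ref{marker}(b), it suffices to show that the algebra homomorphisms $R\to\Lambda_j$ separate the points of $R$. Consider a step $R'\subseteq R'[A,x]$ of the tower and an algebra homomorphism $u:R'\to\Lambda_j$. There is a linear map $r_0:A\to\Lambda_j$ with $r_0(e)=1$. For any $\psi\in(A/Fe)^*$, the map $r=u(x)r_0+\psi$ satisfies $r(e)=u(x)$. Hence $y\mapsto r(y)$ $(y\in Y)$ extends $u$ to a homomorphism $(QR')[Y]\to Q\Lambda_j$ with $\iota(a)\mapsto r(a)$. It maps $R'[A,x]$ into $\Lambda_j$. In particular, homomorphisms extend from any stage of the tower to $R$.

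We now argue by induction along the tower, starting from $F\subseteq\Lambda_j$. Let $0\neq s\in R'[A,x]$. It is a polynomial over $QR'$ in some $y_1,\dots,y_l\in Y$. Choose $u$ so that one of its coefficients has nonzero image. Since $A/Fe$ is torsionless, the vectors $(\psi(y_1),\dots,\psi(y_l))$ form an $F$-submodule that spans $Q^l$. This submodule contains $dF^l$ for some $d\neq0$. A nonzero polynomial over the $Q$-algebra $Q\Lambda_j$ cannot vanish on a translate of $dF^l$, because $F$ is infinite. So one of the extensions of $u$ described above is nonzero at $s$.
\end{proof}

We next describe where the markers will be attached. Let $R'=\{a_\alpha:\alpha<\lambda\}$ be a domain containing $F$, listed possibly with repetitions. A \emph{substitution} on a set $X$ of variables is a map $\sigma:D_\sigma\to(X\setminus D_\sigma)\cup R'$ with $D_\sigma\subseteq X$. We also write $\sigma$ for the induced $QR'$-algebra endomorphism of $(QR')[X]$, which fixes the variables outside $D_\sigma$.

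For each ordinal $\delta\leq\lambda$ of cofinality $\omega$ fix a strictly increasing cofinal map $\eta_\delta:\omega\to\delta$. For a regular uncountable $\nu$, let $S^\nu$ be the set of ordinals below $\nu$ of cofinality $\omega$. We distinguish two cases.
\begin{itemize}
\item If $\lambda$ is singular, put $\nu=\max(\cf\lambda,\aleph_1)$. Choose regular cardinals $\lambda_\xi$ $(\xi<\cf\lambda)$ with $\nu<\lambda_\xi<\lambda$ and supremum $\lambda$. Partition $S^\nu$ into stationary sets $I_\xi$ $(\xi<\cf\lambda)$.
\item If $\lambda$ is regular, use only the index $\xi=0$, and put $\nu=1$, $I_0=\{0\}$ and $\lambda_0=\lambda$.
\end{itemize}
In both cases partition each $S^{\lambda_\xi}$ into stationary sets $E_{\xi,\alpha}$ $(\alpha<\lambda_\xi)$. Let
\[ T=\bigcup_\xi I_\xi\times S^{\lambda_\xi}, \]
well-ordered lexicographically. Let $W_m$ $(m\geq1)$ be the set of strictly decreasing sequences of length $m$ in $T$.

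\begin{definition}\label{subst}
The set $X(R')$ consists of variables $v_{k,s}$ $(k<\omega,\ s\in\bigcup_mW_m)$ and $w_{\gamma,\delta}$ $(\gamma<\nu,\ \delta<\lambda)$. For $x\in T$ we abbreviate $v_{0,(x)}$ to $t_x$. The set $\Sigma(R')$ consists of the following substitutions.
\begin{enumerate}
\item[(S1)] For each $k,m$ and $c\in F$: \ $v_{k,s}\mapsto c$ for all $s\in W_m$.
\item[(S2)] For each $k,l,m$: \ $v_{l,s^\frown x}\mapsto v_{k,s}$ for all $s^\frown x\in W_{m+1}$.
\item[(S3)] For each $n$: \ $t_{\gamma,\delta}\mapsto w_{\gamma,\eta_\delta(n)}$ for all $(\gamma,\delta)\in T$.
\item[(S4)] For each $n$, if $\lambda$ is singular: \ $t_{\gamma,\delta}\mapsto w_{\eta_\gamma(n),\delta}$ for all $(\gamma,\delta)\in T$.
\item[(S5)] The single substitution $t_{\gamma,\delta}\mapsto a_\alpha$ for all $\xi$, all $\alpha<\lambda_\xi$ and all $(\gamma,\delta)\in I_\xi\times E_{\xi,\alpha}$.
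\end{enumerate}
\end{definition}

Thus $|X(R')|=\lambda$ and $\Sigma(R')$ is countable. We can now define our algebra.

\begin{definition}\label{ring}
Partition $\omega$ into infinite sets $J_n$ $(n<\omega)$, and put $R_0=F$. Given $R_n$, let $X_n=X(R_n)$ be a set of new variables, and choose distinct indices $j(n,\sigma)\in J_n$ for $\sigma\in\Sigma(R_n)$. Obtain $R_{n+1}$ from $R_n[X_n]$ by attaching, in some well-order, a copy of $A_{j(n,\sigma)}$ at $v-\sigma(v)$, for every $\sigma\in\Sigma(R_n)$ and every $v\in D_\sigma$. Let $R=\bigcup_nR_n$.
\end{definition}

The algebra $R$ is the union of a tower and has cardinality $\lambda$. By Lemma \ref{free} it is a $\kappa$-free domain.

\section{Main Theorem}

We first show that the substitutions of Definition \ref{subst} are rigid. Then we show that the markers make every endomorphism of $R$ respect them.

\begin{proposition}\label{rigid}
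Let $R'$ be as in Definition \ref{subst} and put $X=X(R')$. Suppose that a map $H:X\cup R'\to(QR')[X]$ vanishes on $F$ and satisfies
\begin{equation}\label{respect}
\sigma H(v)=\sigma H(\sigma v)\qquad(\sigma\in\Sigma(R'),\ v\in D_\sigma).
\end{equation}
If $a\in R'$ and $H(a)\in QR'$, then $H(a)=0$.
\end{proposition}

\begin{proof}
Write $\min s$ for the last entry of a decreasing sequence $s$. For $z\in T$ and $c\in F$, let $\mathfrak a(k,m,c,z)$ be the ideal generated by the elements $v_{k,s}-c$ with $s\in W_m$ and $\min s\geq z$. A polynomial lies in this ideal exactly when it vanishes after these variables are replaced by $c$. Only the variables that occur in the polynomial matter for this test.

\smallskip
\emph{Step 1. If $s\in W_m$ and $\min s\geq z$, then $H(v_{k,s})\in\mathfrak a(k,m,c,z)$.}

We use induction on $z$, simultaneously for all other parameters. Put $P=H(v_{k,s})$. Suppose first that no variable $v_{k,s'}$ with $s'\in W_m$ and $\min s'<z$ occurs in $P$. Then the claim follows from \eqref{respect} for (S1), since $H(c)=0$.

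Otherwise let $x<z$ be the largest value of $\min s'$ among the occurring variables of this kind. Choose $l$ such that no $v_{l,s'}$ with $s'\in W_{m+1}$ occurs in $P$, and let $\sigma$ be the substitution (S2) for $k,l,m$. We have $s^\frown x\in W_{m+1}$, so
\[ P=\sigma P=\sigma H(v_{l,s^\frown x}). \]
By induction, $H(v_{l,s^\frown x})\in\mathfrak a(l,m+1,c,x)$. The substitution $\sigma$ maps the generators of this ideal to elements $v_{k,s'}-c$ with $s'\in W_m$ and $\min s'>x$. So $P$ vanishes when all these $v_{k,s'}$ are replaced by $c$. By the choice of $x$, those among them that occur in $P$ are exactly the ones with $\min s'\geq z$. This proves Step 1.

\smallskip
Now let $a=a_\alpha$, and fix $\xi$ with $\alpha<\lambda_\xi$.

\smallskip
\emph{Step 2. There is an $x\in I_\xi\times E_{\xi,\alpha}$ such that no $t_{x'}$ with $x'>x$ occurs in $H(t_x)$.}

Polynomials involve only finitely many variables. So, for each $\gamma\in I_\xi$, a club of ordinals $\delta<\lambda_\xi$ satisfies:
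\begin{enumerate}
\item[(C1)] if $\beta<\delta$, then no $t_{\gamma,\delta'}$ or $w_{\gamma,\delta'}$ with $\delta\leq\delta'<\lambda_\xi$ occurs in $H(w_{\gamma,\beta})$.
\end{enumerate}
Since $|I_\xi|<\lambda_\xi$, we can choose $\delta\in E_{\xi,\alpha}$ satisfying (C1) for all $\gamma\in I_\xi$. If $\lambda$ is regular, put $\gamma=0$. If $\lambda$ is singular, then for this $\delta$ a club of ordinals $\gamma<\nu$ satisfies:
\begin{enumerate}
\item[(C2)] if $\beta<\gamma$, then no $t_{\gamma',\delta'}$ or $w_{\gamma',\delta'}$ with $\gamma'\geq\gamma$ occurs in $H(w_{\beta,\delta})$.
\end{enumerate}
In that case choose such a $\gamma$ in $I_\xi$. Put $x=(\gamma,\delta)$, and suppose that $t_{\gamma',\delta'}$ occurs in $H(t_x)$ for some $(\gamma',\delta')>x$.

Assume first that $\gamma'=\gamma$, so that $\delta<\delta'<\lambda_\xi$. Let $\sigma_n$ be the $n$-th substitution (S3). For large $n$ we have $\eta_{\delta'}(n)>\delta$, and $\sigma_n$ maps the finitely many variables of $H(t_x)$ to distinct variables. Then $w_{\gamma,\eta_{\delta'}(n)}$ occurs in
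\[ \sigma_nH(t_x)=\sigma_nH(w_{\gamma,\eta_\delta(n)}). \]
So $H(w_{\gamma,\eta_\delta(n)})$ involves either $w_{\gamma,\eta_{\delta'}(n)}$ or some $t_{\gamma,\delta''}$ with $\eta_{\delta''}(n)=\eta_{\delta'}(n)$. In the latter case $\delta<\delta''<\lambda_\xi$. Both possibilities contradict (C1).

If $\gamma'>\gamma$, then $\lambda$ is singular, and we argue in the same way with (S4). For large $n$, the polynomial $H(w_{\eta_\gamma(n),\delta})$ involves either $w_{\eta_{\gamma'}(n),\delta'}$ or some $t_{\gamma'',\delta'}$ with $\gamma''>\eta_{\gamma'}(n)$, and $\eta_{\gamma'}(n)>\gamma$. This contradicts (C2), and Step 2 is proved.

\smallskip
Take $x$ as in Step 2. By Step 1, $H(t_x)\in\mathfrak a(0,1,c,x)$ for every $c\in F$. Hence $H(t_x)$ vanishes whenever the single variable $t_x$ is replaced by an element of $F$. Since $F$ is infinite, $H(t_x)=0$. Finally, \eqref{respect} for the substitution $\sigma$ in (S5) gives $H(a)=\sigma H(a)=\sigma H(t_x)=0$.
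\end{proof}

\begin{theorem}\label{criterion}
The algebra $R$ of Definition \ref{ring} is an $E(F)$-algebra.
\end{theorem}

\begin{proof}
Let $h:R\to R$ be linear. After subtracting multiplication by $h(1)$, we may assume that $h(F)=0$, and we must show that $h=0$. Let $a\in R$, and choose $n$ with $a,h(a)\in R_n$. The ring $QR$ is a polynomial ring over $(QR_n)[X_n]$ in the variables introduced later. Let $\varepsilon:QR\to(QR_n)[X_n]$ set all these later variables equal to $0$. We claim that $H=\varepsilon h$ satisfies \eqref{respect} for $R'=R_n$.

Fix $\sigma\in\Sigma(R_n)$ and put $j=j(n,\sigma)$. Let $\pi$ be the ring endomorphism of $QR$ that acts as $\sigma$ on $(QR_n)[X_n]$, sends the variables of the attached copies of $A_j$ to $0$, and fixes the other later variables. Then $\varepsilon\pi=\sigma\varepsilon$.

The copies of $A_j$ were attached only at the elements $v-\sigma(v)$, which $\pi$ sends to $0$. So $\pi$ annihilates these copies entirely. A copy of another marker, attached at $x$, is carried to a copy attached at $\pi(x)$ with the same variables. Hence $\pi(R)$ is the union of a tower in which $A_j$ is never attached: omit the variables in $D_\sigma$ and the copies of $A_j$ from the tower for $R$, and replace each remaining point of attachment by its image.

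Let $v\in D_\sigma$, and let $\iota:A_j\to R$ be the copy attached at $v-\sigma(v)$. Lemma \ref{points}, applied to $\pi h\iota:A_j\to\pi(R)$, gives $\pi h(v-\sigma(v))=0$. Applying $\varepsilon$, we obtain $\sigma H(v)=\sigma H(\sigma v)$, as claimed. Since $H(a)=h(a)\in R_n$, Proposition \ref{rigid} gives $h(a)=0$.
\end{proof}

\begin{mtheorem}\label{main}
Let $F$ be a countable principal ideal domain with infinitely many primes.
\begin{enumerate}
\item[(1)] For every integer $k\geq1$ and every cardinal $\lambda\geq\beth_{k-1}(\aleph_1)$ there is an $\aleph_k$-free $E(F)$-algebra of cardinality $\lambda$.
\item[(2)] For every uncountable cardinal $\kappa$ the following are equivalent:
\begin{enumerate}
\item[(a)] there is a $\kappa$-free $E(F)$-algebra other than $F$;
\item[(b)] there is a $\kappa$-free module $G\neq0$ with $G^*=0$;
\item[(c)] there is a $\kappa$-free module $N$ with $\Ext(N,F)\neq0$;
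\item[(d)] there are $\kappa$-free $E(F)$-algebras of all sufficiently large cardinalities.
\end{enumerate}
If $N$ is as in \textup{(c)}, then every cardinality $\lambda>2^{|N|}$ occurs in \textup{(d)}.
\end{enumerate}
The algebras in \textup{(1)} and \textup{(d)} can be chosen to be domains.
\end{mtheorem}

\begin{proof}
By Lemma \ref{free} and Theorem \ref{criterion}, an independent sequence of $\kappa$-markers of cardinality $\leq\lambda$, with $\lambda$ uncountable, yields a $\kappa$-free domain of cardinality $\lambda$ which is an $E(F)$-algebra. So Theorem \ref{treemarkers} gives (1), and Theorem \ref{laddermarkers} gives (c)$\Rightarrow$(d) with the stated bound. Clearly (d) implies (a).

For (a)$\Rightarrow$(b), let $R$ be a $\kappa$-free $E(F)$-algebra and $0\neq\psi\in R^*$. The endomorphism $x\mapsto\psi(x)1$ is multiplication by $\psi(1)\neq0$, so $R$ has rank one. Being countable, $R$ is free. It is thus a subalgebra of $Q$ which is cyclic as a module, and so $R=F$.

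For (b)$\Rightarrow$(c), the purification of a nonzero element of $G$ is a countable module of rank one, hence of the form $Fe$. It is a summand of every free submodule that contains it, so $G/Fe$ is $\kappa$-free. The sequence $0\to Fe\to G\to G/Fe\to0$ does not split, since $G^*=0$.
\end{proof}

\begin{corollary}\label{sharp}
There is an $\aleph_1$-free $E$-ring of every uncountable cardinality. Moreover, the cardinalities of the $\aleph_k$-free $E$-rings other than $\Z$ are exactly the $\lambda\geq\beth_{k-1}(\aleph_1)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $k=1$;
\item[(ii)] GCH holds;
\item[(iii)] $k=2$, Martin's axiom holds and $2^{\aleph_0}>\aleph_1$.
\end{enumerate}
\end{corollary}

\begin{proof}
Existence follows from part (1) of the Main Theorem. We saw that an $\aleph_k$-free $E$-ring other than $\Z$ has trivial dual. In cases (i) and (ii) we have $\beth_{k-1}(\aleph_1)=\aleph_k$, and $\aleph_k$-free groups of smaller cardinality are free. In case (iii) we have $2^{\aleph_1}=2^{\aleph_0}$, and by \cite[Theorem 5.1]{GS1} Martin's axiom implies that every $\aleph_2$-free group of cardinality $<2^{\aleph_0}$ is separable.
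\end{proof}

\begin{corollary}
For every uncountable $\kappa<\aleph_{\omega_1\cdot\omega}$ there are $\kappa$-free $E$-rings of all sufficiently large cardinalities. Relative to large cardinals it is consistent that $\Z$ is the only $\aleph_{\omega_1\cdot\omega}$-free $E$-ring.
\end{corollary}

\begin{proof}
Shelah \cite{Sh3} proved in ZFC that for each $n\geq1$ there is a nonzero $\aleph_{\omega_1\cdot n}$-free group $G$ with $\Hom(G,\Z)=0$. He also proved, relative to large cardinals, that it is consistent that no nonzero $\aleph_{\omega_1\cdot\omega}$-free group has this property. Apply part (2) of the Main Theorem.
\end{proof}

\begin{remark}\label{open}
Let $\mu$ be the least cardinality of a $\kappa$-free module $N$ with $\Ext(N,F)\neq0$. The proof of the Main Theorem shows that a $\kappa$-free $E(F)$-algebra other than $F$ has cardinality at least $\mu$, and that all cardinalities above $2^\mu$ occur. The best possible statement would be that every $\lambda\geq\mu$ occurs. For $F=\Z$ this holds in the three cases of Corollary \ref{sharp}, because Lemma \ref{G} shows that $\mu=\beth_{k-1}(\aleph_1)$ there. We have not been able to decide the range $\mu\leq\lambda\leq2^\mu$ in general. By Theorem \ref{criterion} it would suffice to find independent $\kappa$-markers of cardinality $\mu$.
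\end{remark}

\end{document}
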